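\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\diam}{\mathrm{diam}\,}

\begin{document}

\title{A short proof of the volume and heat kernel estimates\\for the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Croydon's almost-sure bounds for the volume of balls and for the heat kernel on the continuum random tree. The largest ball is controlled by one moment calculation for linear Brownian motion. The heat kernel is controlled, on and off the diagonal, by a two-sided inequality for the hitting time of a point. The argument gives explicit logarithmic exponents, as well as the exact orders of the smallest ball and of the supremum of the heat kernel. The local and annealed estimates are also recovered.
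\end{abstract}

\section{Introduction}

Aldous' continuum random tree (CRT), introduced in \cite{Aldous1}, describes the large-scale shape of many critical random trees, and the diffusion it carries is a basic model of anomalous transport in a random medium. This diffusion, called Brownian motion on the CRT, was defined in \cite{Aldous2} and first constructed by Krebs in \cite{Krebs}. In \cite{CRT}, Croydon showed that balls of radius $r$ have volume $r^2$ up to logarithmic factors, that such factors really occur, and that the heat kernel satisfies corresponding sub-Gaussian bounds. The purpose of this article is to prove these results more simply.

Let $(\cT,d,\mu)$ be the CRT with its metric and volume measure, built under a probability measure $\bP$, and let $\rho$ be its root. We write $B(x,r)$ for the open ball of radius $r$ about $x$, and set
$$V(x,r):=\mu(B(x,r)),\qquad \ln_1u:=\ln u\vee1,\qquad L(r):=\ln_1r^{-1}.$$
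The main result of \cite{CRT} has a geometric half and an analytic half, which are Theorems 1.2 and 1.4 there. The geometric half is as follows.

\begin{thm}\label{volume}
$\bP$-a.s., there are random constants $c,C\in(0,\infty)$ such that, for $r\in(0,\diam\cT)$,
$$cr^2L(r)\leq\sup_{x\in\cT}V(x,r)\leq Cr^2L(r),\qquad \frac{cr^2}{L(r)}\leq\inf_{x\in\cT}V(x,r)\leq\frac{Cr^2}{L(r)}.$$
\end{thm}

In \cite{CRT} the last bound is the weaker $Cr^2\ln_1\ln_1r^{-1}$. The form above was conjectured there and proved by Duquesne and Wang in \cite{DW}. Next is the analytic half, in which the exponents $3$, $9/2$ and $1/2$ take the place of the unspecified $\theta_1,\theta_2,\theta_3$ of \cite{CRT}.

\begin{thm}\label{heat}
$\bP$-a.s., Brownian motion on $\cT$ exists and has a jointly continuous transition density $p_t(x,y)$ with respect to $\mu$. There are random constants $c,C\in(0,\infty)$ such that, for all $x,y\in\cT$ and $t\in(0,1]$, writing $d=d(x,y)$,
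\begin{align}
p_t(x,y)&\geq ct^{-2/3}L(t)^{-3}\exp\left\{-C\left(\frac{d^3}{t}\right)^{1/2}\left(\ln_1\frac dt\right)^{9/2}\right\},\label{lower}\\
p_t(x,y)&\leq Ct^{-2/3}L(t)^{1/3}\exp\left\{-c\left(\frac{d^3}{t}\right)^{1/2}\left(\ln_1\frac dt\right)^{-1/2}\right\}.\label{upper}
\end{align}
\end{thm}

A few more lines show that the heat kernel does fluctuate.

\begin{thm}\label{fluct}
$\bP$-a.s., there are random constants $c,C\in(0,\infty)$ such that, for all small $t$,
$$ct^{-2/3}L(t)^{1/3}\leq\sup_{x\in\cT}p_t(x,x)\leq Ct^{-2/3}L(t)^{1/3},$$
$$ct^{-2/3}L(t)^{-3}\leq\inf_{x\in\cT}p_t(x,x)\leq Ct^{-2/3}L(t)^{-1/3}.$$
\end{thm}

This contains \cite[Theorem 1.5]{CRT}, whose first bound has $(\ln\ln t^{-1})^{-14}$ in place of $L(t)^{1/3}$. The sharper bound can also be obtained by combining \cite{DW} with \cite[Theorem 2]{Cro07}. Finally, for completeness, we recover the local and annealed statements of \cite{CRT}, with $11/3$ replacing the exponent $14$. They play no part in the proofs of the three theorems above.

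\begin{thm}\label{local}
{\rm(a)} $\bP$-a.s., for $\mu$-a.e.\ $x$,
$$\limsup_{r\to0}\frac{V(x,r)}{r^2\ln\ln r^{-1}}=\frac8{\pi^2},\qquad\liminf_{r\to0}\frac{V(x,r)}{r^2(\ln\ln r^{-1})^{-1}}=2.$$
{\rm(b)} $\bP$-a.s., for $\mu$-a.e.\ $x$, there are $c,C\in(0,\infty)$ such that, for all small $t$,
$$ct^{-2/3}(\ln\ln t^{-1})^{-11/3}\leq p_t(x,x)\leq Ct^{-2/3}(\ln\ln t^{-1})^{1/3},$$
and moreover $\liminf_{t\to0}t^{2/3}(\ln\ln t^{-1})^{1/3}p_t(x,x)<\infty$.\\
{\rm(c)} We have $\bE V(\rho,r)=1-e^{-2r^2}$ for $r\geq0$, and $t^{2/3}\bE p_t(\rho,\rho)$ is bounded away from $0$ and $\infty$ for $t\in(0,1)$.
\end{thm}

Let us compare the argument with the earlier ones; the wider literature is surveyed in \cite{ACK}. In \cite{CRT}, the largest ball is bounded by combining Chung's occupation moments for the excursion, invariance under re-rooting and a modulus of continuity. The proofs in \cite{DW}, which also treat stable trees, work with the height process and its branching property. The heat kernel bounds of \cite{CRT} are imported from the companion paper \cite{Cro07}, which extends \cite{Kumagai}. That proof passes through a differential inequality, a covering lemma, the resistance from the centre of a ball to its complement, two-sided bounds for mean exit times and an exit time tail estimate.

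In the proofs of Theorems \ref{volume}--\ref{fluct}, two observations replace these steps. The first is that, if $k$ points of a ball are listed in contour order, then consecutive ones are close, and for a tree coded by Brownian motion these $k-1$ distances are independent. This bounds all moments of the largest volume, with no need to locate the centre of the ball (Lemma \ref{moment}). The second is that, if $T_y$ is the hitting time of $y$ and $g_t$ is the resolvent kernel with parameter $1/t$, then
$$1-\frac{d(x,y)}{g_t(y,y)}\leq E_xe^{-T_y/t}\leq\frac{g_t(x,x)}{d(x,y)},$$
with both sides coming from the same test function (Lemma \ref{hitting}). On a tree the middle term is multiplicative along arcs, and both off-diagonal bounds follow. The on-diagonal lower bound is then a consequence of the off-diagonal upper bound.

Several ingredients are borrowed. The two lower volume bounds are obtained essentially as in \cite{CRT}, and ordering the times in a moment is Kac's classical device. Hitting time estimates for resistance forms in terms of the mass of one small ball appear in \cite{Cro18}, and the upper bound displayed above is a resolvent relative of these. The Dirichlet form is that of Kigami \cite{Kigami}, in the explicit description of Athreya, Eckhoff and Winter \cite{AEW}, where our test function also appears. The eigenfunction expansion, chaining and Cauchy--Schwarz arguments are standard, see \cite{Barlow}, \cite{Kumagai}. No result of \cite{Cro07}, \cite{CRT} or \cite{DW} is assumed. For Theorems \ref{volume}--\ref{fluct} we quote only classical facts about linear Brownian motion, the coding of trees by functions, and general Dirichlet form theory.

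Section \ref{prelim} fixes notation. Section \ref{paths} contains the path properties from which Theorem \ref{volume} is read off in Section \ref{volsec}. Section \ref{heatsec} constructs the diffusion and proves the bounds of Theorems \ref{heat} and \ref{fluct}. Section \ref{localsec}, which is not used elsewhere, proves Theorem \ref{local}. In Section \ref{BM} we check that the diffusion meets Aldous' definition of Brownian motion.

\section{Preliminaries}\label{prelim}

\subsection{Normalised Brownian excursion}

Let $(B_t)_{t\geq0}$ be a standard linear Brownian motion, and let $(\alpha,\alpha+\zeta)$ be its excursion interval away from $0$ that contains time $1$. Then
\begin{equation}\label{straddle}
W_s:=\zeta^{-1/2}|B_{\alpha+\zeta s}|,\qquad s\in[0,1],
\end{equation}
is a normalised Brownian excursion, see \cite[Chapter XII]{RY}. We work with this realisation.

\subsection{Continuum random tree}

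A continuous real function $f$ on an interval defines the pseudo-metric
$$d_f(s,t):=f(s)+f(t)-2m_f(s,t),\qquad m_f(s,t):=\min_{[s\wedge t,s\vee t]}f.$$
The CRT $(\cT,d)$ is the metric quotient of $([0,1],d_W)$. We write $\sigma_s$ for the class of $s$ and put $\rho:=\sigma_0$. The measure $\mu$ is the image of Lebesgue measure $\ell$ under $s\mapsto\sigma_s$, and is a probability measure of full support.

The space $\cT$ is a compact real tree, see \cite[Section 2]{DLG}. Thus any two points $x,y$ are joined by a unique arc $[[x,y]]$, which is isometric to $[0,d(x,y)]$ and is contained in every path from $x$ to $y$. The three arcs joining $x,y,z$ have one point $b(x,y,z)$ in common, and $b(\rho,\sigma_s,\sigma_t)$ is at distance $m_W(s,t)$ from $\rho$.

\subsection{Other notation}

We set $\osc(f,J):=\sup_Jf-\inf_Jf$, so that $d_f(s,t)\leq2\,\osc(f,J)$ for $s,t$ in an interval $J$. The letters $c,C$ stand for positive finite constants that may change from line to line. In almost-sure statements they may depend on the realisation.

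\section{Brownian excursion properties}\label{paths}

We first work with $B$ on a fixed compact interval $I\subseteq[0,\infty)$ of positive length. Put $r_n:=e^{-n}$ and
$$M(r):=\sup_{s\in I}\ell\{t\in I:\:d_B(s,t)<r\}.$$

\begin{lem}\label{moment}
For $k\in\mathbb{N}$ and $r>0$, we have $\bE M(r)^k\leq\ell(I)\,k!\,(4r^2)^{k-1}$. Consequently, $\bP$-a.s., $M(r_n)\leq4e^3nr_n^2$ for all large $n$.
\end{lem}
\begin{proof}
Two points in a ball of radius $r$ are less than $2r$ apart. Ordering $k$ points of the ball therefore gives, wherever its centre is,
$$M(r)^k\leq k!\int_{t_1\in I,\ t_1<\dots<t_k}\ \prod_{i=1}^{k-1}\mathbf{1}_{\{d_B(t_i,t_{i+1})<2r\}}\,dt_1\dots dt_k.$$
The factors are independent, since $d_B(t_i,t_{i+1})$ depends only on the increments of $B$ over $[t_i,t_{i+1}]$. This variable has the law of $(t_{i+1}-t_i)^{1/2}D$, where $D:=B_1-2\min_{[0,1]}B$. By the reflection principle, $D$ has density $\sqrt{2/\pi}\,u^2e^{-u^2/2}$ on $(0,\infty)$. After taking expectations, each gap $t_{i+1}-t_i$ thus contributes
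$$\int_0^\infty\bP(\sqrt tD<2r)\,dt=4r^2\,\bE D^{-2}=4r^2,$$
which is the first claim. With $k=n$, Markov's inequality and $n!\leq n^n$ give $\bP(M(r_n)>4e^3nr_n^2)\leq\ell(I)e^{-n}$, and Borel--Cantelli applies.
\end{proof}

Large balls will come from flat stretches of the path, and small balls from narrow peaks.

\begin{lem}\label{blocks}
$\bP$-a.s., for all large $n$, the interval $I$ contains an interval $J$ of length $nr_n^2$ with $\osc(B,J)<2r_n$, and an interval $[s-\delta,s+\delta]$ with $\delta=r_n^2/n$ and $B_s-B_{s\pm\delta}>r_n$.
\end{lem}
\begin{proof}
Let $\tau$ be the exit time of $B$ from $(-1,1)$. Stopping the martingale $e^{\pi^2t/8}\cos(\pi B_t/2)$ at $\tau\wedge u$ shows that $\bP(\tau>u)\geq e^{-\pi^2u/8}$. By scaling, a given block of length $nr_n^2$ has the first property with probability at least $e^{-\pi^2n/8}$. Its initial part of length $2\delta$ has the second property with probability $\bP(B_1>\sqrt n)^2=e^{-n+o(n)}$. Both probabilities exceed $e^{-3n/2}$ for large $n$.

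There are $\lfloor\ell(I)e^{2n}/n\rfloor$ non-overlapping blocks in $I$, and the increments of $B$ on them are independent. Hence the claim fails at $n$ with probability at most $2\exp(-ce^{n/2}/n)$, which is summable.
\end{proof}

\begin{propn}\label{four}
$\bP$-a.s., there are constants $c,C$ such that, for all small $r$:
\begin{itemize}
\item[\rm(a)] $\ell\{t\in[0,1]:\:d_W(s,t)<r\}\leq Cr^2L(r)$ for every $s\in[0,1]$;
\item[\rm(b)] $\osc(W,J)<r/2$ for every interval $J\subseteq[0,1]$ of length $cr^2/L(r)$;
\item[\rm(c)] $\osc(W,J)<r/2$ for some interval $J\subseteq[0,1]$ of length $cr^2L(r)$;
\item[\rm(d)] there are $u<s<v$ in $[0,1]$ with $v-u\leq Cr^2/L(r)$ and $W_u\vee W_v<W_s-r$.
\end{itemize}
\end{propn}
\begin{proof}
Multiplying $r$ by a constant changes $r^2L(r)^{\pm1}$ by a bounded factor. So, by monotonicity, the two lemmas give (a), (c) and (d) for $B$ on $I$. Property (b) for $B$ on $I$ follows from L\'evy's modulus of continuity \cite[Theorem I.2.7]{RY}, by which $\osc(B,J)\leq2(\delta\ln\delta^{-1})^{1/2}$ for all intervals $J\subseteq I$ of small enough length $\delta$.

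Almost surely, all this holds for both $B$ and $-B$ and for every $I$ with rational endpoints. The interval $[\alpha,\alpha+\zeta]$ inherits (a) and (b) from such an interval containing it, and (c) and (d) from one contained in it. The rescaling in (\ref{straddle}) affects only the constants.
\end{proof}

\section{Volume results}\label{volsec}

A narrow peak codes a long branch of small mass. We record this separately, since it is used again for the heat kernel.

\begin{lem}\label{branch}
$\bP$-a.s., there is a constant $C$ such that, for all small $r$, there are $x,y\in\cT$ with $d(x,y)=r$ for which $S:=\{z:\:y\notin[[x,z]]\}$ satisfies $\mu(S)\leq Cr^2/L(r)$.
\end{lem}
\begin{proof}
Take $u,s,v$ from Proposition \ref{four}(d). Let $x:=\sigma_s$, and let $y$ be the point of $[[\rho,x]]$ at distance $r$ from $x$. If $t\notin[u,v]$, then $m_W(s,t)<W_s-r$, and so $y\in[[x,\sigma_t]]$. Hence $\mu(S)\leq v-u$.
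\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Let $r$ be small. Proposition \ref{four}(a) is the upper bound for the supremum. If $s\in J$ and $\osc(W,J)<r/2$, then $V(\sigma_s,r)\geq\ell(J)$, so (b) and (c) give the two lower bounds. The set $S$ of Lemma \ref{branch} contains $B(x,r)$, which gives the upper bound for the infimum. Since $V(x,r)$ is non-decreasing in $r$ and at most $1$, the four bounds extend to any bounded range of $r$ after a change of constants.
\end{proof}

\section{Quenched heat kernel bounds}\label{heatsec}

In this section the realisation of $\cT$ is fixed. Until Section \ref{apply}, we use only that it is a compact real tree and that $\mu$ is a probability measure of full support.

\subsection{The diffusion and its transition density}

Let $\nu$ be the length measure of $\cT$. It restricts to Lebesgue measure on each arc, and is carried by the arcs from $\rho$ to a countable dense set. Let $\cF$ consist of the functions
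$$f(x)=f(\rho)+\int_{[[\rho,x]]}f'\,d\nu,\qquad f'\in L^2(\nu),$$
and put $\cE(f,g):=\int f'g'\,d\nu$ and $\cE^t(f,g):=\cE(f,g)+t^{-1}\int fg\,d\mu$ for $t>0$. Our one test function is
$$\varphi_{xy}(z):=d(x,b(x,y,z))=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big).$$
It is non-negative, vanishes at $x$ and equals $d(x,y)$ at $y$. Its derivative is $\mathbf{1}_{[[\rho,y]]}-\mathbf{1}_{[[\rho,x]]}$, so
\begin{equation}\label{tent}
\cE(\varphi_{xy},f)=f(y)-f(x),\qquad f\in\cF.
\end{equation}
By Cauchy--Schwarz, $|f(x)-f(y)|^2\leq d(x,y)\cE(f,f)$. Averaging over $y\in B(x,r)$ and using Cauchy--Schwarz again,
\begin{equation}\label{sup}
|f(x)|\leq\big(r\cE(f,f)\big)^{1/2}+\frac{\|f\|_{L^2(\mu)}}{V(x,r)^{1/2}}\leq\left(r+\frac t{V(x,r)}\right)^{1/2}\cE^t(f,f)^{1/2}.
\end{equation}

It follows that $(\cF,\cE^t)$ is complete, and, by Arzel\`a--Ascoli, that it embeds compactly in $C(\cT)$. It is dense there, being an algebra that contains the constants and separates points. The chain rule along arcs shows that $\cE$ is Markovian and strongly local. So $(\cE,\cF)$ is a strongly local regular Dirichlet form on $L^2(\mu)$. By \cite[Theorems 7.2.1 and 7.2.2]{FOT}, it is associated with a $\mu$-symmetric diffusion $(X_t,P_x)$, which is conservative because $\cE(1,1)=0$. Put $T_y:=\inf\{s\geq0:\:X_s=y\}$ and $h_t(x,y):=E_xe^{-T_y/t}$.

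We use two further general facts. The semigroup and resolvent of $X$ give quasi-continuous versions of their $L^2$ counterparts \cite[Theorem 4.2.3]{FOT}. Also, $h_t(\cdot,y)$ is a quasi-continuous version of the projection of $1$ onto the $\cE^t$-orthogonal complement of $\{f\in\cF:\:f(y)=0\}$ \cite[Theorem 4.3.1]{FOT}. Taking $r>\diam\cT$ in (\ref{sup}) shows that the capacities of non-empty sets are bounded away from $0$, so quasi-continuous here means continuous.

By (\ref{sup}), there is $g_t(x,\cdot)\in\cF$ with $\cE^t(g_t(x,\cdot),f)=f(x)$ for all $f\in\cF$. The kernel $g_t$ is symmetric, and $g_t(x,x)>0$ is the squared norm of the functional $f\mapsto f(x)$. The orthogonal complement above is spanned by $g_t(\cdot,y)$, whence
\begin{equation}\label{hg}
h_t(x,y)=g_t(x,y)/g_t(y,y).
\end{equation}

By the compact embedding, $L^2(\mu)$ has an orthonormal basis of eigenfunctions $\psi_i\in\cF$ of $\cE$, with eigenvalues $0\leq\lambda_i\to\infty$. Parseval's identity in $(\cF,\cE^t)$ gives $g_t(x,x)=\sum_i\psi_i(x)^2/(\lambda_i+t^{-1})$. As $g_1(x,x)$ is bounded and $(1+\lambda_i)e^{-\lambda_i\varepsilon}\to0$, the series
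$$p_t(x,y):=\sum_ie^{-\lambda_it}\psi_i(x)\psi_i(y)$$
converges uniformly on $[\varepsilon,\infty)\times\cT^2$ for each $\varepsilon>0$. It is therefore a jointly continuous transition density for $X$. The two series show that $g_t(x,x)$ increases with $t$, that $p_t(x,x)$ decreases with $t$, and that $p_t(x,y)^2\leq p_t(x,x)p_t(y,y)$. From $e^{-u}\leq(1+u)^{-1}$ and (\ref{sup}) we obtain
\begin{equation}\label{diagup}
tp_t(x,x)\leq g_t(x,x)\leq r+\frac t{V(x,r)},\qquad r,t>0.
\end{equation}
In the other direction, for any Borel set $S$ of positive measure, Cauchy--Schwarz gives
\begin{equation}\label{diaglow}
p_t(x,x)\geq p_{2t}(x,x)=\int p_t(x,z)^2\mu(dz)\geq\frac{P_x(X_t\in S)^2}{\mu(S)}.
\end{equation}

\subsection{Hitting times}

The strong Markov property and the continuity of $X$ imply that
\begin{equation}\label{mult}
h_t(x,z)\geq h_t(x,y)h_t(y,z),\quad\mbox{with equality if }y\in[[x,z]].
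\end{equation}

\begin{lem}\label{hitting}
For $x\neq y$ and $t>0$,
$$1-\frac{d(x,y)}{g_t(y,y)}\leq h_t(x,y)\leq\frac{g_t(x,x)}{d(x,y)}.$$
\end{lem}
\begin{proof}
Since $\varphi_{xy}\geq0$, equation (\ref{tent}) shows that every non-negative $f\in\cF$ satisfies
$$f(y)-f(x)\leq\cE^t(\varphi_{xy},f).$$
For $f=g_t(y,\cdot)$, which is non-negative by (\ref{hg}), this reads $g_t(y,y)-g_t(x,y)\leq d(x,y)$. That is the lower bound. Now take $f=g_t(x,\cdot)-h_t(x,y)g_t(y,\cdot)$. By (\ref{hg}) and (\ref{mult}), we have $f\geq0$, $f(y)=0$ and $f(x)\leq g_t(x,x)$. Hence
$$-g_t(x,x)\leq\varphi_{xy}(x)-h_t(x,y)\varphi_{xy}(y)=-h_t(x,y)d(x,y),$$
which is the upper bound.
\end{proof}

Applying the lemma along an arc converts on-diagonal bounds into off-diagonal ones. Write $G(t):=\sup_xg_t(x,x)$.

\begin{propn}\label{chain}
Let $x,y\in\cT$, $d=d(x,y)$ and $t>0$.
\begin{itemize}
\item[\rm(a)] For every $s>0$, $\displaystyle p_t(x,y)\leq\frac{4eG(t)}t\exp\left\{\frac ts-\frac d{2eG(s)}\right\}$.
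\item[\rm(b)] If $n\in\mathbb{N}$ satisfies $t\inf_zp_{t/n}(z,z)\geq2d$, then $p_t(x,y)\geq8^{-n}p_t(y,y)$.
\end{itemize}
\end{propn}
\begin{proof}
(a) Let $m$ be the midpoint of $[[x,y]]$. Cut $[[x,m]]$ into arcs of length $eG(s)$ and a shorter remainder. Across each full arc $h_s\leq e^{-1}$, by Lemma \ref{hitting}. So (\ref{mult}) gives
$$P_x(T_m\leq t)\leq e^{t/s}h_s(x,m)\leq\exp\left\{\frac ts+1-\frac d{2eG(s)}\right\},$$
and the same holds from $y$. Every $z$ satisfies $m\in[[x,z]]$ or $m\in[[y,z]]$. Splitting the integral $p_t(x,y)=\int p_{t/2}(x,z)p_{t/2}(y,z)\mu(dz)$ accordingly,
$$p_t(x,y)\leq\big(P_x(T_m\leq t)+P_y(T_m\leq t)\big)\sup_{z,z'}p_{t/2}(z,z').$$
The supremum is at most $2G(t)/t$ by (\ref{diagup}).

(b) Cut $[[x,y]]$ into $n$ equal arcs, with endpoints $x=x_0,\dots,x_n=y$. The hypothesis and (\ref{diagup}) give $g_{t/n}(x_i,x_i)\geq2d/n$. By Lemma \ref{hitting},
$$P_{x_{i-1}}(T_{x_i}<t/n)\geq h_{t/n}(x_{i-1},x_i)-e^{-1}\geq\tfrac12-e^{-1}>\tfrac18.$$
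The strong Markov property then gives $P_x(T_y<t)\geq8^{-n}$. Next, apply it at $T_y$ to $P_x(X_t\in B(y,\varepsilon))/V(y,\varepsilon)$, and let $\varepsilon\to0$. Continuity of $p$ and Fatou's lemma yield
$$p_t(x,y)\geq E_x\big(p_{t-T_y}(y,y);\,T_y<t\big)\geq P_x(T_y<t)\,p_t(y,y),$$
as required.
\end{proof}

\subsection{Application to the CRT}\label{apply}

What is left is to choose the parameters. By Section \ref{volsec}, we may assume that $V(x,r)\leq Cr^2L(r)$ for all $r>0$, and that $V(x,r)\geq cr^2/L(r)$ for $r\leq1$.

\begin{proof}[Proof of Theorem \ref{heat}]
That $X$ is Brownian motion is checked in Section \ref{BM}. Here we prove the bounds. Let $t\leq1$, and put $\Phi:=(d^3/t)^{1/2}$ and $\Lambda:=\ln_1(d/t)$. Taking $r=(tL(t))^{1/3}\in[t,1]$ in (\ref{diagup}), we find a constant $K$ such that
\begin{equation}\label{G}
G(t)\leq K(tL(t))^{1/3},\qquad t\in(0,1].
\end{equation}

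\emph{Upper bound.} Let $u:=\varepsilon\Phi\Lambda^{-1/2}$, where $\varepsilon\in(0,1)$ is so small that $K(2\varepsilon^2)^{1/3}\leq1/(4e)$. If $u\leq1$, then (\ref{upper}) follows from (\ref{G}) and Proposition \ref{chain}(a) with $s=t$. Otherwise take $s=t/u$. Then $s^{-1}\leq(d/t)^{3/2}$, so $L(s)\leq2\Lambda$, and
$$G(s)\leq K\left(\frac{2t\Lambda}u\right)^{1/3}=K(2\varepsilon^2)^{1/3}\,\frac du\leq\frac d{4eu}.$$
The exponent in Proposition \ref{chain}(a) is thus at most $u-2u=-u$, which proves (\ref{upper}).

\emph{Lower bound on the diagonal.} Let $r:=At^{1/3}L(t)$ with $A\geq1$. Since $\cT$ is bounded, $\ln_1(d(x,z)/t)\leq CL(t)$ for all $z$. So, for $z\notin B(x,r)$, (\ref{upper}) gives
$$p_t(x,z)\leq C\exp\{L(t)-cA^{3/2}L(t)\}\leq\tfrac12,$$
once $A$ is a large enough constant. As $\mu(\cT)=1$, it follows that $P_x(X_t\in B(x,r))\geq\frac12$. By (\ref{diaglow}), and since $L(r)\leq L(t)$,
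\begin{equation}\label{ondiag}
p_t(x,x)\geq\frac1{4V(x,r)}\geq ct^{-2/3}L(t)^{-3},\qquad x\in\cT,\ t\in(0,1].
\end{equation}

\emph{Lower bound off the diagonal.} Suppose $d>0$. For a constant $A'\geq1$, let $n:=\lceil A'\Phi\Lambda^{9/2}\rceil$, and write $n=q\Phi\Lambda^{9/2}$ with $q\geq A'$. Then $n/t=q(d/t)^{3/2}\Lambda^{9/2}$, so $L(t/n)\leq(6+\ln q)\Lambda$. By (\ref{ondiag}),
$$t\inf_zp_{t/n}(z,z)\geq\frac{ct^{1/3}n^{2/3}}{(6+\ln q)^3\Lambda^3}=\frac{cq^{2/3}}{(6+\ln q)^3}\,d\geq2d,$$
provided $A'$ is large enough. Proposition \ref{chain}(b) and (\ref{ondiag}) now give (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluct}]
The upper bound for the supremum and the lower bound for the infimum are the case $x=y$ of Theorem \ref{heat}.

Let $t$ be small and $r:=(t/L(t))^{1/3}$. Theorem \ref{volume} provides an $x$ with $V(x,r)\geq cr^2L(t)$, and then $p_t(x,x)\leq Ct^{-2/3}L(t)^{-1/3}$ by (\ref{diagup}).

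Now let $r:=2eK(tL(t))^{1/3}$, and take $x,y,S$ from Lemma \ref{branch}. By Lemma \ref{hitting} and (\ref{G}),
$$P_x(X_t\notin S)\leq P_x(T_y\leq t)\leq eh_t(x,y)\leq eG(t)/r\leq\tfrac12.$$
So (\ref{diaglow}) gives $p_t(x,x)\geq cL(r)/r^2\geq ct^{-2/3}L(t)^{1/3}$.
\end{proof}

\section{Local and annealed bounds}\label{localsec}

For Theorem \ref{local} we quote three more standard facts. Let $R^1,R^2$ be independent 3-dimensional Bessel processes started at $0$, and let $Q(r)$ be the sum of the times that they spend in $[0,r)$.
\begin{itemize}
\item[(F1)] For fixed $s$, the CRT rooted at $\sigma_s$ has the law of the CRT rooted at $\rho$, see \cite{Aldous2} and \cite[Proposition 4.9]{MM}. By Fubini's theorem, it is enough to prove (a) and (b) at $x=\rho$.
\item[(F2)] $W$ is distributed as the modulus of a 3-dimensional Brownian bridge \cite[Theorem XII.4.2]{RY}. Hence $(W_s)_{s\leq1/2}$ and $(W_{1-s})_{s\leq1/2}$ each have density at most $2^{3/2}$ with respect to the law of $(R^1_s)_{s\leq1/2}$. The same is true of $(W_s,W_{1-s})_{s\leq1/4}$ with respect to the law of $(R^1_s,R^2_s)_{s\leq1/4}$.
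\item[(F3)] The process $Q$ can be represented as $Q(r)=\int_0^r|Y_a|^2da$, where $Y$ is a 4-dimensional Brownian motion, and $\bE e^{-\theta Q(1)}=(\cosh\sqrt{2\theta})^{-2}$. These are the Ray--Knight theorem for the Bessel process and the Cameron--Martin formula, see \cite[Chapter XI]{RY}. In particular, $Q(r)/r^2$ is distributed as the sum of two independent copies of the exit time $\tau$ of $B$ from $(-1,1)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{local}(a)]
For small $r$, $W$ exceeds $r$ on $[1/4,3/4]$ and $R^1,R^2$ exceed $r$ on $[1/4,\infty)$. So, by (F2), we may replace $V(\rho,r)$ with $Q(r)$. At this point \cite{CRT} appeals to \cite{CT} and \cite{TT}; we include the usual iterated logarithm argument. As $\lambda\to\infty$,
$$\bP(Q(1)>8\lambda/\pi^2)=e^{-\lambda+o(\lambda)},\qquad\bP(Q(1)<2/\lambda)=e^{-\lambda+o(\lambda)}.$$
For the upper bounds, apply Markov's inequality to $e^{\theta Q(1)}$ with $\theta<\pi^2/8$, and to $e^{-\lambda^2Q(1)/2}$. For the lower bounds, use $\bP(\tau>8\lambda/\pi^2)\geq e^{-\lambda}$ and $\bP(\tau<1/\lambda)^2\geq\bP(B_1>\sqrt\lambda)^2$.

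Borel--Cantelli along $r=q^n$, followed by $q\uparrow1$, shows that the upper limit is at most $8/\pi^2$ and the lower limit at least $2$. For the converse, put $a_n:=n^{-n}$, so that $\ln\ln a_n^{-1}\sim\ln n$. The variables $Q_n:=\int_{a_{n+1}}^{a_n}|Y_a-Y_{a_{n+1}}|^2da$ are independent, and $Q_n$ has the law of $(a_n-a_{n+1})^2Q(1)$. The second Borel--Cantelli lemma gives $\limsup Q_n/(a_n^2\ln n)\geq8/\pi^2$ and $\liminf Q_n\ln n/a_n^2\leq2$. The same holds for $Q(a_n)$ since, by the law of the iterated logarithm for $Y$,
\[
\big|Q(a_n)^{1/2}-Q_n^{1/2}\big|\leq a_n^{1/2}\max_{a\leq a_{n+1}}|Y_a|=O\big(a_n(n^{-1}\ln n)^{1/2}\big).\qedhere
\]
\end{proof}

As in \cite{BK} and \cite{CRT}, we count the ways out of a ball. Let $N(r)$ be the number of points at distance $r$ from $\rho$ that lie on an arc from $\rho$ to $B(\rho,2r)^c$. To leave $B(\rho,2r)$ from $\rho$, the diffusion must hit one of these. Lemma \ref{hitting} therefore gives $P_\rho(X_t\notin B(\rho,2r))\leq eN(r)g_t(\rho,\rho)/r$, and so, by (\ref{diaglow}),
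\begin{equation}\label{rootlow}
p_t(\rho,\rho)\geq\frac1{4V(\rho,2r)}\qquad\mbox{whenever }2eN(r)g_t(\rho,\rho)\leq r.
\end{equation}

\begin{lem}\label{tails}
There are deterministic $c,C$ such that, for $r\in(0,1]$ and $\lambda\geq2$, each of $V(\rho,r)/r^2$, $r^2/V(\rho,r)$ and $N(r)$ exceeds $\lambda$ with probability at most $Ce^{-c\lambda}$.
\end{lem}
\begin{proof}
We use (F2) in each case. The first probability is at most $C\bP(Q(1)>\lambda/2)$. The second event forces $W$ to reach $r$ before time $r^2/\lambda$, which has probability at most $C\bP(\max_{[0,1]}R^1\geq\sqrt\lambda)$. Lastly, $N(r)$ is at most the number of excursions of $W$ above $r$ that reach $2r$. All but at most one of these give upcrossings of $[r,2r]$ by $(W_s)_{s\leq1/2}$ or $(W_{1-s})_{s\leq1/2}$. The number of such upcrossings by $R^1$ is geometric, since from $2r$ it returns to $r$ with probability $1/2$.
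\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(b) and (c)]
(b) By Borel--Cantelli, the three variables in Lemma \ref{tails} are a.s.\ $O(\ln\ln r^{-1})$ along $r=2^{-n}$. Write $l:=\ln\ln t^{-1}$. Taking such an $r$ within a factor $2$ of $(tl)^{1/3}$ in (\ref{diagup}) gives $tp_t(\rho,\rho)\leq g_t(\rho,\rho)\leq C(tl)^{1/3}$. Then (\ref{rootlow}) applies with $r=2^{-n}$ within a factor $2$ of $At^{1/3}l^{4/3}$, for a large constant $A$. It gives $p_t(\rho,\rho)\geq c/(r^2l)\geq ct^{-2/3}l^{-11/3}$.

By (a), there are arbitrarily small $r$ with $V(\rho,r)\geq\frac12r^2\ln\ln r^{-1}$. For $t=r^3\ln\ln r^{-1}$, inequality (\ref{diagup}) gives $p_t(\rho,\rho)\leq3r/t\leq Ct^{-2/3}l^{-1/3}$.

(c) We have $\bE V(\rho,r)=\bP(W_U<r)$, with $U$ uniform on $[0,1]$ and independent of $W$. By (F2), $2W_U^2$ is distributed as the product of the Beta$(1,\frac12)$ variable $4U(1-U)$ and an independent Gamma$(\frac32)$ variable. It is therefore exponential with mean $1$, which is the first claim.

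Taking $r=t^{1/3}$ in (\ref{diagup}) and using Lemma \ref{tails}, we get $t\,\bE p_t(\rho,\rho)\leq\bE g_t(\rho,\rho)\leq Ct^{1/3}$. For the lower bound, let $r:=2eA^2t^{1/3}$, and suppose $r\leq1/2$. If $A$ is a large deterministic constant, then by Markov's inequality the bounds $g_t(\rho,\rho)\leq At^{1/3}$, $N(r)\leq A$ and $V(\rho,2r)\leq Ar^2$ hold together with probability at least $1/2$. So $\bE p_t(\rho,\rho)\geq1/(8Ar^2)$ by (\ref{rootlow}). The remaining $t$ are bounded away from $0$, and for them we use $p_t(\rho,\rho)\geq1$, which is (\ref{diaglow}) with $S=\cT$.
\end{proof}

\section{Brownian motion on the CRT}\label{BM}

In the normalisation of \cite{CRT}, Aldous' definition \cite[Section 5.2]{Aldous2} characterises Brownian motion on $\cT$ as the continuous strong Markov process that is reversible with respect to its invariant measure $\mu$ and satisfies the two identities below. The process $X$ is a conservative $\mu$-symmetric diffusion, so the following lemma completes the proof of Theorem \ref{heat}. See also \cite{AEW}; the passage from the first identity to the second is a familiar one for Markov chains, see \cite[Chapter 2]{AF}.

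\begin{lem}
For $x,y,z\in\cT$ with $x\neq y$, and bounded measurable $f\geq0$,
$$E_x\int_0^{T_y}f(X_s)\,ds=\int d(y,b(x,y,w))f(w)\,\mu(dw),\qquad P_z(T_x<T_y)=\frac{d(y,b(x,y,z))}{d(x,y)}.$$
\end{lem}
\begin{proof}
Let $v(w):=E_w\int_0^\infty e^{-s/t}f(X_s)ds$, and define $u(w)$ in the same way with the integral stopped at $T_y$. The strong Markov property gives $u=v-v(y)h_t(\cdot,y)\in\cF$. As $v$ is the resolvent of $f$, we have $\cE^t(\varphi_{yx},v)=\int\varphi_{yx}f\,d\mu$. Also, $h_t(\cdot,y)$ is $\cE^t$-orthogonal to $\varphi_{yx}$, which vanishes at $y$. So, by (\ref{tent}) and $u(y)=0$,
$$u(x)+t^{-1}\int\varphi_{yx}u\,d\mu=\int\varphi_{yx}f\,d\mu.$$
This holds for every $x$, and hence $0\leq u\leq\|f\|_\infty\diam\cT$. Letting $t\to\infty$ proves the first identity.

With $f=1$ it reads $E_xT_y=\frac12(d(x,y)+F(y)-F(x))$, where $F(x):=\int d(x,w)\mu(dw)$. Put $q:=P_z(T_x<T_y)$. The strong Markov property at $T_x\wedge T_y$ gives
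$$E_zT_y-E_zT_x=qE_xT_y-(1-q)E_yT_x.$$
On substituting, the terms in $F$ cancel, and we are left with
\[
q\,d(x,y)=\tfrac12\big(d(x,y)+d(y,z)-d(x,z)\big)=d(y,b(x,y,z)).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous1} D. Aldous, \emph{The continuum random tree. I}, Ann. Probab. \textbf{19} (1991), 1--28.

\bibitem{Aldous2} D. Aldous, \emph{The continuum random tree. II. An overview}, Stochastic analysis (Durham, 1990), London Math. Soc. Lecture Note Ser. 167, Cambridge Univ. Press, 1991, 23--70.

\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov chains and random walks on graphs}, unfinished monograph, 2002.

\bibitem{ACK} S. Andres, D. A. Croydon and T. Kumagai, \emph{Heat kernel fluctuations for stochastic processes on fractals and random media}, arXiv:2310.11107.

\bibitem{AEW} S. Athreya, M. Eckhoff and A. Winter, \emph{Brownian motion on $\mathbb{R}$-trees}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3115--3150.

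\bibitem{Barlow} M. T. Barlow, \emph{Diffusions on fractals}, Lectures on probability theory and statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem{BK} M. T. Barlow and T. Kumagai, \emph{Random walk on the incipient infinite cluster on trees}, Illinois J. Math. \textbf{50} (2006), 33--65.

\bibitem{CT} Z. Ciesielski and S. J. Taylor, \emph{First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path}, Trans. Amer. Math. Soc. \textbf{103} (1962), 434--450.

\bibitem{Cro07} D. A. Croydon, \emph{Heat kernel fluctuations for a resistance form with non-uniform volume growth}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007), 672--694; arXiv:1210.5860.

\bibitem{CRT} D. A. Croydon, \emph{Volume growth and heat kernel estimates for the continuum random tree}, Probab. Theory Related Fields \textbf{140} (2008), 207--238; arXiv:math/0612585.

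\bibitem{Cro18} D. A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1939--1968.

\bibitem{DLG} T. Duquesne and J.-F. Le Gall, \emph{Probabilistic and fractal aspects of L\'evy trees}, Probab. Theory Related Fields \textbf{131} (2005), 553--603.

\bibitem{DW} T. Duquesne and G. Wang, \emph{Exceptionally small balls in stable trees}, Bull. Soc. Math. France \textbf{142} (2014), 223--254; arXiv:1111.3465.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second ed., de Gruyter, 2011.

\bibitem{Kigami} J. Kigami, \emph{Harmonic calculus on limits of networks and its application to dendrites}, J. Funct. Anal. \textbf{128} (1995), 48--86.

\bibitem{Krebs} W. B. Krebs, \emph{Brownian motion on the continuum tree}, Probab. Theory Related Fields \textbf{101} (1995), 421--433.

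\bibitem{Kumagai} T. Kumagai, \emph{Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 793--818.

\bibitem{MM} J.-F. Marckert and A. Mokkadem, \emph{Limit of normalized quadrangulations: the Brownian map}, Ann. Probab. \textbf{34} (2006), 2144--2202.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, third ed., Springer, 1999.

\bibitem{TT} S. J. Taylor and C. Tricot, \emph{Packing measure, and its evaluation for a Brownian path}, Trans. Amer. Math. Soc. \textbf{288} (1985), 679--699.

\end{thebibliography}

\end{document}
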